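\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\uj}{\mathrm{j}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\KL}{\mathrm{D}}
\newcommand{\pC}{p_{\mathrm{C}}}
\newcommand{\tail}{\overline{\nu}}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{How Compressible is an Arbitrary Innovation Process?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantization entropy $\cH_{m,n}$ of a white L\'evy noise is its entropy per unit time after time is quantized with step $1/n$ and amplitude with step $1/m$. Its asymptotics are known for impulsive Poisson noises and for noises close to stable ones. We give a formula that applies to every white L\'evy noise. Let $f$ be the L\'evy exponent, and let $W_m(n)$ be the measure of the set of $\omega\in[0,m]$ with $-\mathrm{Re}\,f(\omega)\le n$. Then $\cH_{m,n}/n=\log(m/W_m(n))+O(1)$ outside a set of $n$ whose size we bound sharply. For all $m$ and $n$, the formula holds up to a factor $\log m$ in the argument of $W_m$, and this factor is optimal. We deduce the exact growth exponent of the differential entropy of a sample, which need not be the reciprocal of the Blumenthal--Getoor index. Under a doubling condition, we find a necessary and sufficient condition on the amplitude resolution. Expansions with vanishing error are obtained for all stable domains of attraction, for gamma-like noises, and for noises of finite activity.
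\end{abstract}

\section{Introduction}
Innovation processes, or white L\'evy noises, are the continuous-domain counterparts of i.i.d.\ sequences, and they drive the sparse stochastic models of signal processing \cite{UT}. To compare such models, one needs to measure how much information a noise carries. For a single random variable, R\'enyi \cite{Renyi} obtained such a measure from the entropy of fine quantizations. Wu and Verd\'u \cite{WV} later tied it to analog compression.

Ghourchian, Amini and Gohari \cite{GAG} carried this idea over to white noises. They integrate the noise $X$ over intervals of length $1/n$, quantize the results with step $1/m$, and study the entropy $\cH_{m,n}(X)$ per unit time. Their main theorem concerns noises whose samples are discrete, discrete-continuous, or continuous because of a Gaussian part or an infinite absolutely continuous part of the L\'evy measure. Assuming that several entropies are finite, it provides functions $\kappa(n)$, $\zeta(n)$ and $m(n)$ such that
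\begin{equation}\label{eq:GAG}
\lim_{n\to\infty}\sup_{m\ge m(n)}\Big|\frac{\cH_{m,n}(X)}{\kappa(n)}-\log m-\zeta(n)\Big|=0 .
\end{equation}
In the discrete case the expression inside the absolute value is $\cH_{m,n}(X)-\zeta(n)$. The function $\kappa(n)$ is explicit, but $m(n)$ is only shown to exist. In the first two cases $\zeta(n)$ is placed between two multiples of $\log n$. In the continuous case $\kappa(n)=n$, and $\zeta(n)$ is the differential entropy of a sample, which is shown to be non-increasing and at most $-\frac12\log n+O(1)$. Explicit answers are given for stable noises, impulsive Poisson noises and their sums. The case of slowly growing $m$ is left open.

Fageot, Fallah and Horel \cite{FFH} went further in the continuous case. They proved that locally symmetric and self-similar processes have the entropy asymptotics of symmetric stable ones. For a general process with Blumenthal--Getoor index $\beta$, under a sector condition, they proved
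\begin{equation}\label{eq:FFH}
\limsup_{n\to\infty}\frac{\zeta(n)}{\log n}\le-\frac1\beta .
\end{equation}
They also remarked that the critical growth of $m(n)$ has to be found case by case. To our knowledge, these are the strongest results on the problem. The coding of sample paths under an $L^p$ distortion \cite{AD} is a related but different question.

In this paper we estimate $\cH_{m,n}(X)$ from both sides, for every white L\'evy noise and all $m$ and $n$. Nothing is assumed about the type of the samples, which may be singular. Let $W_m(n)$ be the measure of the set of frequencies in $[0,m]$ at which the characteristic function of a sample has modulus at least $1/\ue$. Theorem~\ref{thm:main} makes precise the formula
\begin{equation}\label{eq:formula}
\cH_{m,n}(X)\approx n\log\frac{m}{W_m(n)} .
\end{equation}
Theorem~\ref{thm:zeta} replaces \eqref{eq:FFH} by an identity, and determines $\zeta(n)$ up to a constant whenever $\zeta(n)-\zeta(2n)$ is bounded. For the same noises, Theorem~\ref{thm:threshold} describes exactly the functions $m(n)$ for which \eqref{eq:GAG} holds. Theorems~\ref{thm:stable}--\ref{thm:finite} compute $\zeta(n)$ up to $o(1)$ for three large classes. Theorem~\ref{thm:examples} shows that the losses in Theorem~\ref{thm:main} are necessary, and that \eqref{eq:FFH} can be arbitrarily far from equality.

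Several ideas come from earlier work. Our lower bound is the classical concentration argument of Esseen \cite{Esseen} and Hal\'asz \cite{Halasz}. Knopova and Schilling \cite{KS} and Jacob \emph{et al.}\ \cite{JKLS} treated the sublevel sets of the L\'evy exponent as metric balls, and showed that under volume doubling their measure governs the on-diagonal transition density. What has to be added for Shannon entropy is a matching upper bound. For this we find small sets of high probability at every scale, as Peres and Zheng \cite{PZ} did to bound the entropy of symmetric random walks on groups up to a multiplicative constant. We obtain an additive error by using the $L^1+L^2$ splitting familiar from Fourier rearrangement inequalities \cite{JT}. One step of Theorem~\ref{thm:zeta} follows Tao's principle that a law with small entropic doubling is nearly uniform \cite{Tao}.

Section~\ref{sec:prelim} fixes notation and recalls standard facts. The results are stated in Section~\ref{sec:main}, and three lemmas in Section~\ref{sec:lemmas}. All proofs are collected in Section~\ref{sec:proofs}.

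\section{Preliminaries}\label{sec:prelim}
Logarithms are natural, $n$ is a positive integer, and $m\ge1$ is real. Lebesgue measure is written $|\cdot|$. The letters $C$ and $c$ denote positive constants that may depend on the noise, but not on $m$ or $n$, and may change from line to line. The constant $C_0$ is absolute. We write $a\asymp b$ if $ca\le b\le Ca$. A random variable is \emph{continuous} if it has a density.

\subsection{White L\'evy Noises}
As in \cite{GAG}, a white L\'evy noise $X$ is specified by an exponent
\[
f(\omega)=-\frac{\sigma^2\omega^2}{2}+\uj\mu\omega+\int\big(\ue^{\uj\omega x}-1-\uj\omega x\mathbf 1_{|x|<1}\big)\,\nu(\mathrm dx),
\]
where $\nu\{0\}=0$ and $\int\min\{x^2,|x|^\theta\}\,\nu(\mathrm dx)<\infty$ for some $\theta\in(0,1]$. The sample $Y_n=\int_0^{1/n}X(t)\ud t$ has characteristic function $\ue^{f(\omega)/n}$, and $\E|Y_n|^\theta<\infty$ \cite[Theorem 25.3]{Sato}. Put
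\[
\psi(\omega)=-\mathrm{Re}\,f(\omega)=\frac{\sigma^2\omega^2}{2}+\frac12\int|\ue^{\uj\omega x}-1|^2\,\nu(\mathrm dx).
\]
Minkowski's inequality gives
\begin{equation}\label{eq:tri}
\sqrt{\psi(\omega+\omega')}\le\sqrt{\psi(\omega)}+\sqrt{\psi(\omega')},
\qquad \psi(k\omega)\le k^2\psi(\omega)\quad(k\in\mathbb N).
\end{equation}

\begin{definition}[Effective bandwidth]
For $\lambda>0$ and $1\le m\le\infty$, let
\[
W_m(\lambda)=\big|\{\omega\in[0,m]:\psi(\omega)\le\lambda\}\big|,\qquad W=W_\infty .
\]
\end{definition}
Since $1-\cos x\le\min\{x^2,2|x|^\theta\}$, we have $\psi(\omega)\le C\omega^\theta$ on $[0,1]$. Hence there is a constant $A\ge1$, depending only on the noise, such that
\begin{equation}\label{eq:A}
\log W_m(\lambda)\ge-A\big(1+\log^+(1/\lambda)\big)\qquad\text{for all } m\ge1,\ \lambda>0 .
\end{equation}

\subsection{Quantization Entropy}
Let $[y]_m=\frac1m\lfloor my+\frac12\rfloor$. The level sets of this map are called \emph{cells}. The \emph{step density} of a random variable $Y$ is $q(x)=m\Pr\{[Y]_m=[x]_m\}$. For $m=\infty$ and continuous $Y$, it is by convention the density of $Y$. We write $q_{n,m}$ for the step density of $Y_n$, and $p_n=q_{n,\infty}$. Entropy is denoted by $\Ent$ and differential entropy by $\h$.

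\begin{definition}[Quantization entropy \cite{GAG}]
For finite $m$, let $\cH_{m,n}(X)=n\Ent([Y_n]_m)$.
\end{definition}
We work with the normalized quantity
\[
\zeta_m(n)=\frac{\cH_{m,n}(X)}{n}-\log m=\h(q_{n,m})=\E\big[-\log q_{n,m}(Y_n)\big].
\]
Set $\zeta_\infty(n)=\h(Y_n)\in[-\infty,\infty)$ if $Y_n$ is continuous, and $\zeta_\infty(n)=-\infty$ otherwise. In the continuous case of \eqref{eq:GAG}, $\zeta=\zeta_\infty$. If $\zeta_\infty(n)$ is finite, then
\begin{equation}\label{eq:KL}
\zeta_m(n)-\zeta_\infty(n)=\KL(p_n\|q_{n,m})\ge0,
\end{equation}
where $\KL$ is relative entropy. In all cases
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\zeta_m(n)=\zeta_\infty(n).
\end{equation}
To see this, let $\pC(x)=1/(\pi(1+x^2))$ and write $\zeta_m(n)=-\int q_{n,m}\log\pC-\KL(q_{n,m}\|\pC)$. The first term converges to $-\E\log\pC(Y_n)$, since $\log\pC$ is Lipschitz. Relative entropy is lower semicontinuous under weak convergence, so $\limsup_m\zeta_m(n)\le\zeta_\infty(n)$. The reverse inequality follows from \eqref{eq:KL}.

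For a finite measure $\eta=\sum_i\eta_i\delta_{x_i}+g(x)\ud x$ with distinct $x_i$, put
\[
\sH(\eta)=-\sum_i\eta_i\log\eta_i-\int g\log g .
\]
R\'enyi's theorem \cite{Renyi}, in the form recalled in \cite{GAG}, states the following. If $Y$ has law $\eta$, both terms of $\sH(\eta)$ converge absolutely, and $\Ent([Y]_1)<\infty$, then
\begin{equation}\label{eq:renyi}
\Ent([Y]_m)=\Big(\int g\Big)\log m+\sH(\eta)+o(1)\qquad(m\to\infty).
\end{equation}

\subsection{Regular Variation}
A measurable function $\xi$, positive near $0$ (or near $\infty$), is regularly varying there with index $\alpha$ if $\xi(sx)/\xi(x)\to s^\alpha$ for all $s>0$. It is slowly varying if $\alpha=0$. We use the following facts from \cite[Section 1.5]{BGT}. The convergence is locally uniform in $s$. For every $\epsilon>0$, Potter's bound
\[
\xi(y)/\xi(x)\le2(y/x)^\alpha\max\{y/x,x/y\}^\epsilon
\]
holds when $x$ and $y$ are close enough to the limit point. If $\xi$ is slowly varying at $0$, then $\int_0^r\xi\sim r\xi(r)$. Moreover, for small fixed $\delta$, the function $\int_r^\delta\xi(x)\ud x/x$ is then slowly varying and its ratio to $\xi(r)$ tends to infinity.

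\section{Main Results}\label{sec:main}
Section~\ref{sec:general} contains the results for arbitrary noises. Section~\ref{sec:special} treats the classes for which the error tends to zero. Sharpness is discussed in Section~\ref{sec:compare}.

\subsection{Compressibility via effective bandwidth}\label{sec:general}

\begin{theorem}\label{thm:main}
Let $X$ be any white L\'evy noise.
\begin{enumerate}
\item For all $n\ge1$ and $1\le m\le\infty$,
\begin{equation}\label{eq:main1}
-\sup_{s>0}\big\{\log W_m(ns)-s\big\}-2\;\le\;\zeta_m(n)\;\le\;-\int_0^1\log W_m(ns/3)\ud s+5 .
\end{equation}
\item For all $n\ge1$ and $1\le m<\infty$, with $\ell=\log(\ue m)$,
\begin{equation}\label{eq:main2}
\log\frac{m}{W_m(n\ell)}-C\;\le\;\frac{\cH_{m,n}(X)}{n}\;\le\;\log\frac{m}{W_m(n/\ell)}+C .
\end{equation}
\item Let $1\le m_1\le\dots\le m_N<\infty$ and $K\ge10$. Let $\mathcal E$ be the set of $n\le N$ for which
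\[
\Big|\frac{\cH_{m_n,n}(X)}{n}-\log\frac{m_n}{W_{m_n}(n)}\Big|>K .
\]
Then
\begin{equation}\label{eq:main3}
\sum_{n\in\mathcal E}\frac1n\le C_0\frac{\log K}{K}\,(A+\log m_N).
\end{equation}
\end{enumerate}
\end{theorem}
See Section~\ref{pf:main} for the proof.

The upper logarithmic density of $\mathcal E\subset\mathbb N$ is $\limsup_N(\log N)^{-1}\sum_{n\in\mathcal E,\,n\le N}1/n$. Suppose that $m_n\le n^\gamma$ is non-decreasing; it may grow as slowly as we like. By \eqref{eq:main3}, formula \eqref{eq:formula} is accurate to $K$ nats per sample outside a set of upper logarithmic density at most $C_0\gamma(\log K)/K$. This bound is the same for all noises.

The next theorem concerns the function $\zeta$ of \eqref{eq:GAG}. It also identifies a class of noises with no exceptional $n$.

\begin{theorem}\label{thm:zeta}
Let $X$ be any white L\'evy noise.
\begin{enumerate}
\item With the value $\infty$ allowed,
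\[
\limsup_{n\to\infty}\frac{-\zeta_\infty(n)}{\log n}=\limsup_{n\to\infty}\frac{\log W(n)}{\log n}=:d^* .
\]
If $d^*<\infty$, the two lower limits are equal as well. In that case, for $K\ge10$, the set $\{n:|\zeta_\infty(n)+\log W(n)|>K\}$ has upper logarithmic density at most $C_0d^*(\log K)/K$.
\item The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\zeta_\infty(n)$ is finite for all $n$, and $\sup_n\big(\zeta_\infty(n)-\zeta_\infty(2n)\big)<\infty$;
\item[(b)] $W(2\lambda)\le CW(\lambda)<\infty$ for all $\lambda\ge1$.
\end{itemize}
When they hold,
\begin{equation}\label{eq:uniform}
\sup_{n\ge1}\ \sup_{1\le m\le\infty}\big|\zeta_m(n)+\log W_m(n)\big|<\infty .
\end{equation}
\end{enumerate}
\end{theorem}
See Section~\ref{pf:zeta} for the proof. In particular, $\zeta_\infty(n)=-d\log n+O(1)$ if and only if $W(n)\asymp n^d$.

A noise satisfying (a) and (b) will be called \emph{doubling}. We call a sequence $m(n)\ge1$ \emph{admissible} if \eqref{eq:GAG} holds with $\kappa(n)=n$ and $\zeta=\zeta_\infty$.

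\begin{theorem}\label{thm:threshold}
Suppose that $\zeta_\infty(n)$ is finite for all $n$. Every admissible sequence satisfies
\begin{equation}\label{eq:threshold}
\lim_{n\to\infty}\ \frac1n\inf_{\omega\ge m(n)}\psi(\omega)=\infty .
\end{equation}
If the noise is doubling, every sequence satisfying \eqref{eq:threshold} is admissible.
\end{theorem}
See Section~\ref{pf:threshold} for the proof.

\subsection{Special Cases}\label{sec:special}

\begin{theorem}\label{thm:stable}
Suppose that $(Y_n-b_n)/a_n$ converges in law to a non-degenerate $\alpha$-stable variable $S$, where $0<\alpha\le2$, $a_n>0$ and $b_n\in\bR$. Then the noise is doubling,
\[
\lim_{n\to\infty}\ \sup_{1\le m<\infty}\Big|\frac{\cH_{m,n}(X)}{n}-\Ent\big([a_nS+b_n]_m\big)\Big|=0,
\]
and $\zeta_\infty(n)=\log a_n+\h(S)+o(1)$. A sequence $m(n)$ is admissible if and only if $a_nm(n)\to\infty$.
\end{theorem}
See Section~\ref{pf:stable} for the proof. The theorem contains the results of \cite{GAG} on stable and stable-plus-Poisson noises. Compared with \cite{FFH}, it allows skewed limits and arbitrary normalizations, and it is uniform in $m$. For entropic convergence of i.i.d.\ sums to stable laws, see \cite{BCG}.

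The next class has index $\beta=0$, where \eqref{eq:FFH} says only that $-\zeta(n)$ grows faster than $\log n$. Here the largest jump is known to dominate the sample \cite{BFM}. We show that it also carries the entropy. Write $\tail(r)=\nu\{|x|>r\}$.

\begin{theorem}\label{thm:zero}
Let $\sigma=0$, and let $\nu$ be infinite with a density $v$ that is either even or zero on $(-\infty,0)$. Suppose that $rv(r)$ is slowly varying as $r\downarrow0$, and that each of the probability densities
\[
g_n(x)=\tfrac1n\,v(x)\,\ue^{-\tail(|x|)/n}
\]
has finite differential entropy. Then $\zeta_\infty(n)=\h(g_n)+o(1)$.
\end{theorem}
See Section~\ref{pf:zero} for the proof. For example, the Laplace noise has $v(x)=\ue^{-|x|}/|x|$ and $\tail(r)=-2\log r-2\gamma_{\mathrm E}+O(r)$, where $\gamma_{\mathrm E}$ is Euler's constant. Since $\int\tail(|x|)g_n(x)\ud x=n$ and $\int|x|g_n(x)\ud x\le2/n$, we obtain
\[
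\zeta_\infty(n)=-\frac n2+\log n+1-\gamma_{\mathrm E}+o(1).
\]

The last class consists of the discrete and discrete-continuous cases of \eqref{eq:GAG}.

\begin{theorem}\label{thm:finite}
Let $\sigma=0$, and let $\nu=\sum_i\nu_i\delta_{x_i}+v(x)\ud x$ be finite and non-zero, with both terms of $\sH(\nu)$ absolutely convergent. Put $\lambda_c=\int v$. Then
\[
\lim_{m\to\infty}\Big(\cH_{m,n}(X)-n(1-\ue^{-\lambda_c/n})\log m\Big)
=\sum_i\nu_i\log\frac{\ue n}{\nu_i}+\int v\log\frac{\ue n}{v}+O\Big(\frac{\log n}{n}\Big).
\]
Up to $o(1)$, the function $\zeta(n)$ of \eqref{eq:GAG} is therefore the right-hand side if $\lambda_c=0$, and the right-hand side divided by $\lambda_c$ otherwise.
\end{theorem}
See Section~\ref{pf:finite} for the proof.

\subsection{Sharpness and comparison}\label{sec:compare}
The Blumenthal--Getoor index used in \cite{FFH} is $\beta=\inf\{p>0:|f(\omega)|=o(|\omega|^p)\text{ as }|\omega|\to\infty\}$. For $p>\beta$ and large $\lambda$ we have $W(\lambda)\ge\lambda^{1/p}$. Thus the upper bound in \eqref{eq:main1} gives \eqref{eq:FFH}, with no sector condition.

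If $\psi(\omega)\asymp\omega^\alpha$ for large $\omega$, with $\alpha>0$, then \eqref{eq:uniform} gives
\[
\cH_{m,n}(X)=n\log^+\big(m/n^{1/\alpha}\big)+O(n)
\]
uniformly in $m$. This applies to $\sigma=0$ and $\nu=\sum_{k\ge1}2^{\alpha k}\delta_{2^{-k}}$ with $0<\alpha<2$, a noise outside the main theorem of \cite{GAG}. In general, however, the index does not determine the entropy.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item On neither side of \eqref{eq:main2} can $\ell$ be replaced by a function that is $o(\log m)$. In \eqref{eq:main3}, $\log K$ cannot be replaced by a function that is $o(\log K)$.
\item For all $0<\alpha<\beta<2$, there is a symmetric noise of index $\beta$, whose samples have smooth bounded densities, such that
\[
\liminf_{n\to\infty}\frac{-\zeta_\infty(n)}{\log n}\ge\frac12+\frac{2-\beta}{2\alpha}>\frac1\beta .
\]
\end{enumerate}
\end{theorem}
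See Section~\ref{pf:examples} for the proof. Taking $\alpha$ small, we see that a noise of index close to $2$ can be more compressible than any prescribed stable noise. The ordering by index found in \cite{FFH} for locally self-similar processes therefore does not extend to all noises.

\section{Some Useful Lemmas}\label{sec:lemmas}
The first lemma says that if the characteristic function is large on a large set, then the variable seldom falls where its step density is small. The shape of the set plays no role.

\begin{lemma}\label{lem:fourier}
Let $Y$ have characteristic function $\varphi$ and step density $q$ at resolution $m\in[1,\infty]$. Suppose that $|\varphi|\ge1-s$ on a subset of $[0,m]$ of measure $w\in(0,\infty)$. Then, for every $z>0$,
\[
\Pr\{q(Y)\le z\}\le2s+7z/w .
\]
\end{lemma}

The second lemma counts the scales at which a monotone function changes quickly.

\begin{lemma}\label{lem:count}
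Let $A\ge1$, $B\ge0$, $N\ge1$ and $K\ge10$. Let $u:(0,\infty)\to\bR$ be non-decreasing, with $u(\lambda)\ge-A(1+\log^+(1/\lambda))$ for $\lambda>0$, and $u(Ns)\le B+s/2$ for $s\ge1$. Let $\mathcal E$ be the set of integers $1\le n\le N$ such that
\[
\sup_{s\ge1}\{u(ns)-u(n)-s\}>\frac K2\qquad\text{or}\qquad\int_0^1\big(u(n)-u(ns/3)\big)\ud s>\frac K2 .
\]
Then $\sum_{n\in\mathcal E}1/n\le C_0(A+B)(\log K)/K$.
\end{lemma}

The third lemma is a variant of the continuity theorem in \cite{GGA}. The moment condition there is replaced by a tail condition that Lemma~\ref{lem:fourier} can supply.

\begin{lemma}\label{lem:cont}
Let $w_n>0$, and let $g_n$ and $g_n'$ be probability densities. Suppose that each $g\in\{g_n,g_n'\}$ satisfies
\[
g\le Cw_n,\qquad\int_{\{g\le\epsilon w_n\}}g\le C\epsilon^c\quad(0<\epsilon\le1),
\]
with $C$ and $c$ independent of $n$. If $\|g_n-g_n'\|_2^2=o(w_n)$, then $\h(g_n)-\h(g_n')\to0$.
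\end{lemma}

The lemmas are proved in Sections~\ref{pf:fourier}--\ref{pf:cont}.

\section{Proofs}\label{sec:proofs}
We write $\sinc x=(\sin x)/x$, and use that $\sinc^2x\ge0.9$ for $|x|\le1/2$.

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
\emph{Proof of \eqref{eq:main1}}: By \eqref{eq:limit}, \eqref{eq:A} and monotone convergence, it suffices to treat finite $m$. Write $q=q_{n,m}$, and let $Y_n'$ be an independent copy of $Y_n$. In Fej\'er's identity
\[
m\sinc^2(mx/2)=\int_{-m}^m(1-|\omega|/m)\,\ue^{\uj\omega x}\ud\omega,
\]
put $x=Y_n-Y_n'$ and take expectations. This gives
\begin{align*}
\int q^2\le m\Pr\{|Y_n-Y_n'|\le1/m\}
&\le\frac{2}{0.9}\int_0^m\ue^{-2\psi(\omega)/n}\ud\omega\\
&=\frac{4}{0.9}\int_0^\infty\ue^{-2s}W_m(ns)\ud s
\le\ue^2\sup_{s>0}\ue^{-s}W_m(ns).
\end{align*}
Jensen's inequality gives $\h(q)\ge-\log\int q^2$, and the lower bound follows.

For the upper bound, note that $|\ue^{f(\omega)/n}|\ge1-s$ whenever $\psi(\omega)\le ns$. By Lemma~\ref{lem:fourier},
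\begin{equation}\label{eq:tail}
\Pr\{q_{n,m}(Y_n)\le z\}\le2s+\frac{7z}{W_m(ns)}\qquad(s,z>0).
\end{equation}
This also holds for $m=\infty$ when $Y_n$ is continuous, since $W$ is then finite by the Riemann--Lebesgue lemma. For $t\in(0,1)$, take $s=t/3$ and $z=tW_m(nt/3)/21$, so that the right-hand side equals $t$. Thus the $(1-t)$-quantile of $-\log q(Y_n)$ is at most
\[
\log(21/t)-\log W_m(nt/3).
\]
The mean of a random variable is the integral of its quantile function, and $\int_0^1\log(21/t)\ud t<5$. The upper bound follows.

\emph{Proof of \eqref{eq:main2}}: If $s\le\ell$, then $\log W_m(ns)-s\le\log W_m(n\ell)$. If $s>\ell$, then $W_m\le m$ and \eqref{eq:A} give
\[
\log W_m(ns)-s<0\le\log W_m(n\ell)+A .
\]
This proves the left inequality. For the right one, the difference $\log W_m(n/\ell)-\log W_m(ns/3)$ is non-positive for $s\ge3/\ell$. For the other $s\in(0,1)$ it is at most $\log m+A(1+\log(3/s))$. Its integral over $(0,1)$ is therefore at most $3+A(2+\log3)$.

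\emph{Proof of \eqref{eq:main3}}: Put $i(\lambda)=\min\{N,\lceil\lambda\rceil\}$ and $u(\lambda)=\log W_{m_{i(\lambda)}}(\lambda)$. Since $W_m(\lambda)$ is non-decreasing in both variables, $u$ satisfies the hypotheses of Lemma~\ref{lem:count} with $B=\log m_N$. For $n\le N$ we have
\[
\log W_{m_n}(ns)\le u(ns)\quad(s\ge1),\qquad u(ns)\le\log W_{m_n}(ns)\le u(n)\quad(s\le1).
\]
Since $K-5\ge K/2$, \eqref{eq:main1} shows that every $n$ with $|\zeta_{m_n}(n)+u(n)|>K$ satisfies one of the two conditions in Lemma~\ref{lem:count}. That lemma gives \eqref{eq:main3}.\qed

\subsection{Proof of Theorem \ref{thm:zeta}}\label{pf:zeta}
In this proof we write $\zeta=\zeta_\infty$.

\textbf{Proof of item 1}: Since $W$ is monotone, the upper and lower limits of $\log W(\lambda_n)/\log n$ are the same for all sequences with $\log\lambda_n\sim\log n$. For $0<\epsilon<1$, \eqref{eq:main1} and \eqref{eq:A} give
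\[
-\zeta(n)\ge(1-\epsilon)\log W(\epsilon n/3)-C .
\]
Hence the upper and lower limits of $-\zeta(n)/\log n$ are at least those of $\log W(n)/\log n$. This settles the case $d^*=\infty$.

Now let $d^*<d<\infty$, so that $W(\lambda)\le C\lambda^d$ for $\lambda\ge1$. The supremum of $\log W(ns)-s$ over $s>\log^2n$ tends to $-\infty$. By \eqref{eq:main1}, $-\zeta(n)\le\log W(n\log^2n)+2$ for large $n$. This gives the reverse inequalities.

Finally, $u=\log W$ satisfies the hypotheses of Lemma~\ref{lem:count} with $B=d\log N+C$, where $C$ does not depend on $N$. Combine that lemma with \eqref{eq:main1}, let $N\to\infty$, and then let $d\downarrow d^*$.

\textbf{Proof that (b) implies \eqref{eq:uniform} and (a)}: We first show that $W_m$ is doubling uniformly in $m$. By \eqref{eq:tri}, $\sqrt{\psi(\omega-\omega')}$ is a translation-invariant pseudometric. A closed ball $\mathcal B(\omega,r)$ in it has measure $2W(r^2)$.

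Let $r\ge1$, and choose in $\mathcal B(0,2r)$ a maximal set of points at mutual distances greater than $r/2$. The balls of radius $r/4$ about these points are disjoint and lie in $\mathcal B(0,9r/4)$. By (b) and \eqref{eq:A}, the number of points is at most $W(81r^2/16)/W(r^2/16)\le C$. The balls of radius $r/2$ about them cover $\mathcal B(0,2r)$. Take the part of one such ball that lies in $[0,m]$, and subtract one of its own points. The result lies in $\mathcal B(0,r)\cap[-m,m]$, which has measure $2W_m(r^2)$. Hence $W_m(4r^2)\le CW_m(r^2)$.

By iteration, there is $d\ge A$ such that $W_m(s\lambda)\le Cs^dW_m(\lambda)$ for $s,\lambda\ge1$. If $ns<1$, then $W_m(ns)\ge c(ns)^d$ by \eqref{eq:A}, while $W_m(n)\le W(n)\le Cn^d$. Together these bounds give, for all $n$, $m$ and $s>0$,
\begin{equation}\label{eq:scaling}
c\min\{1,s\}^d\le\frac{W_m(ns)}{W_m(n)}\le C\max\{1,s\}^d .
\end{equation}
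Inserting \eqref{eq:scaling} in \eqref{eq:main1} proves \eqref{eq:uniform}. The case $m=\infty$ of \eqref{eq:uniform}, with (b), gives (a).

For later use, take $s=\epsilon^{1/(d+1)}$ in \eqref{eq:tail}. By \eqref{eq:scaling}, for $1\le m\le\infty$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:tail2}
\int_{\{q_{n,m}\le\epsilon W_m(n)\}}q_{n,m}\le C\epsilon^{1/(d+1)} .
\end{equation}

\textbf{Proof that (a) implies (b)}: Let $\Delta=\sup_n(\zeta(n)-\zeta(2n))$. Let $Y$ and $Y'$ be independent copies of $Y_{2n}$, so that $Y+Y'$ has the law of $Y_n$. The function $W$ is finite because $Y$ is continuous.

Apply \eqref{eq:tail} to $Y_{2n}$ with $m=\infty$, $s=1/6$ and $z=W(n/3)/42$. The set $\{p_{2n}>z\}$ then has probability at least $1/2$, and its measure is at most $1/z$. Choose a subset $\mathcal A$ of it with probability exactly $1/2$. Let $h_1$ and $h_2$ be the differential entropies of $Y$ given $Y\in\mathcal A$ and given $Y\notin\mathcal A$. Both are finite, and
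\[
h_1\le-\log z,\qquad\zeta(2n)=\tfrac12(h_1+h_2)+\log2 .
\]
Condition $Y+Y'$ on whether each of $Y$ and $Y'$ lies in $\mathcal A$. The entropy of an independent sum is at least that of either summand. Therefore
\[
\zeta(n)\ge\tfrac14h_1+\tfrac34h_2=\tfrac32\zeta(2n)-\tfrac12h_1-\tfrac32\log2 .
\]
It follows that $\log W(n/3)\le-\zeta(n)+3\Delta+\log336$. Replace $n$ by $2^{k+2}n$, where $k\ge0$, and use $\zeta(2^{k+2}n)\ge\zeta(n)-(k+2)\Delta$. By monotonicity of $W$, we get
\begin{equation}\label{eq:Wupper}
\log W(ns)\le-\zeta(n)+C(1+\log^+s)\qquad(s>0).
\end{equation}

By the lower bound in \eqref{eq:main1}, for each $n$ there is $s>0$ with $\log W(ns)-s\ge-\zeta(n)-3$. By \eqref{eq:Wupper}, this $s$ is at most a constant $s_0\ge1$. Hence $\log W(s_0n)\ge-\zeta(n)-3$, and \eqref{eq:Wupper} gives $W(4s_0n)\le CW(s_0n)$. Every $\lambda\ge s_0$ lies in some interval $[s_0n,2s_0n]$, so (b) holds for such $\lambda$. For $1\le\lambda\le s_0$ it holds because $W$ is finite, positive and monotone.\qed

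\subsection{Proof of Theorem \ref{thm:threshold}}\label{pf:threshold}
\textbf{Necessity}: The density $q_{n,m}$ is constant on cells, so its Fourier transform vanishes at $2\pi m$. By \eqref{eq:KL} and Pinsker's inequality,
\[
\ue^{-\psi(2\pi m)/n}\le\|p_n-q_{n,m}\|_1\le\sqrt{2\big(\zeta_m(n)-\zeta_\infty(n)\big)} .
\]
For an admissible sequence, this gives $n^{-1}\inf_{\omega\ge2\pi m(n)}\psi(\omega)\to\infty$. Since $\psi(\omega)\ge\psi(7\omega)/49$ by \eqref{eq:tri}, we obtain \eqref{eq:threshold}.

\textbf{Sufficiency}: Let $\Lambda_n=n^{-1}\inf_{\omega\ge m(n)}\psi(\omega)\to\infty$. Take any finite $m_n\ge m(n)$, and put $q_n=q_{n,m_n}$. We must show that $\h(q_n)-\h(p_n)\to0$. We use Lemma~\ref{lem:cont} with $w_n=W(n)$. By \eqref{eq:scaling},
\[
I_n:=\int_0^\infty\ue^{-\psi(\omega)/n}\ud\omega=\int_0^\infty\ue^{-s}W(ns)\ud s\le Cw_n .
\]
Fourier inversion gives $p_n\le Cw_n$, and hence $q_n\le Cw_n$. Once $\Lambda_n>1$ we have $W_{m_n}(n)=w_n$, so \eqref{eq:tail2} gives the tail condition for both densities.

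On a cell $\mathcal C$ we have $\int_{\mathcal C}(p_n-q_n)^2=\frac{m_n}{2}\iint_{\mathcal C^2}(p_n(x)-p_n(x'))^2\ud x\ud x'$. Summing over cells and using Plancherel's theorem,
\[
\|p_n-q_n\|_2^2\le\sup_{|y|\le1/m_n}\|p_n-p_n(\cdot+y)\|_2^2
\le\int_0^\infty\ue^{-2\psi(\omega)/n}\min\{4,\omega^2/m_n^2\}\ud\omega .
\]
Fix $k\in\mathbb N$. For $\omega\ge m_n/k$, \eqref{eq:tri} gives $\psi(\omega)\ge n\Lambda_n/k^2$. Splitting the integral at $m_n/k$ bounds it by $(k^{-2}+4\ue^{-\Lambda_n/k^2})I_n$. Since $k$ is arbitrary, $\|p_n-q_n\|_2^2=o(w_n)$.\qed

\subsection{Proof of Theorem \ref{thm:stable}}\label{pf:stable}
Write $|\E\ue^{\uj xS}|=\ue^{-\tau|x|^\alpha}$, where $\tau>0$. Characteristic functions converge locally uniformly, so
\[
\psi_n(x):=\psi(x/a_n)/n\to\tau|x|^\alpha\qquad\text{locally uniformly on }\bR .
\]
In particular $\psi(1/a_n)\to\infty$, and so $a_n\to0$.

We next check that $\psi$ is regularly varying. Let $r_n=\min\{a_{n+1}/a_n,\,a_n/a_{n+1}\}$. Either $n\psi_n(1)=(n+1)\psi_{n+1}(r_n)$ or $(n+1)\psi_{n+1}(1)=n\psi_n(r_n)$. Uniform convergence on $[0,1]$ thus forces $r_n\to1$. Given $\omega$, let $n$ be the first index with $a_n\omega\le1$. As $\omega\to\infty$, we have $n\to\infty$ and $a_n\omega\to1$. Hence
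\[
\psi(s\omega)/\psi(\omega)=\psi_n(sa_n\omega)/\psi_n(a_n\omega)\to s^\alpha .
\]
Potter's bound now gives
\begin{equation}\label{eq:potter}
\psi_n(x)\ge cx^{\alpha/2}\qquad(x\ge1,\ n\text{ large}).
\end{equation}

Consequently $a_nW(ns)=|\{x\ge0:\psi_n(x)\le s\}|\to(s/\tau)^{1/\alpha}$, and the noise is doubling. Also $\psi_n\le1$ on a fixed interval $[0,x_0]$ for large $n$. Thus $W_m(n)\asymp\min\{m,1/a_n\}$ for large $n$, uniformly in $m$. By \eqref{eq:potter}, Fourier inversion and dominated convergence, the density of $(Y_n-b_n)/a_n$ converges uniformly to that of $S$. By Scheff\'e's lemma it also converges in $L^1$.

Take any $m_n\in[1,\infty]$, and put $w_n=\min\{m_n,1/a_n\}$. Let $g_n$ and $g_n'$ be the step densities of $Y_n$ and $a_nS+b_n$ at resolution $m_n$. Both are at most $Cw_n$. Averaging over cells contracts the $L^1$ norm, so
\[
\|g_n-g_n'\|_2^2\le Cw_n\|g_n-g_n'\|_1=o(w_n).
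\]
The tail condition of Lemma~\ref{lem:cont} holds for $g_n$ by \eqref{eq:tail2}. For $0<s\le1$, the characteristic function of $a_nS+b_n$ has modulus at least $1-s$ on a subinterval of $[0,m_n]$ of length $cs^{1/\alpha}w_n$. Lemma~\ref{lem:fourier} with $s=\epsilon^{\alpha/(\alpha+1)}$ therefore gives the tail condition for $g_n'$. By Lemma~\ref{lem:cont}, $\h(g_n)-\h(g_n')\to0$.

Since $m_n$ was arbitrary, this proves the uniform statement. The choice $m_n=\infty$ gives the expansion of $\zeta_\infty$. Finally, \eqref{eq:threshold} reads $\inf_{x\ge a_nm(n)}\psi_n(x)\to\infty$. By \eqref{eq:potter} and local uniform convergence, this holds exactly when $a_nm(n)\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:zero}}\label{pf:zero}
Put $\xi(r)=rv(r)$. At $0$, the function $\tail$ is slowly varying and $\xi/\tail\to0$. Choose $\delta>0$ so that on $(0,\delta]$ we have $\xi\le\tail$ and $\int_{|x|<r}|x|v(x)\ud x\le Cr\xi(r)$, and Potter's bound with $\epsilon=1/3$ holds for both $\xi$ and $\tail$.

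Since $\int|x|^\theta v(x)\ud x<\infty$, the sample $Y_n$ is a constant plus the absolutely convergent sum $Y=\sum_iJ_i$ of its jumps. Order the jumps by decreasing modulus and write $J=J_1$. The variables $\Gamma_i=\tail(|J_i|)/n$ are the points of a unit-rate Poisson process. The variable $J$ has density $g_n$ and tends to $0$ in probability. Given $J$, the other jumps form a Poisson process of intensity $\nu/n$ on $\{|x|<|J|\}$. Hence
\begin{equation}\label{eq:ratio}
\E\big[|Y/J-1|\,\mathbf 1_{|J|\le\delta}\big]\le C\,\E\Big[\Gamma_1\frac{\xi(|J|)}{\tail(|J|)}\mathbf 1_{|J|\le\delta}\Big]\to0 .
\end{equation}
Put $T=\tail(|Y|)/n$. By \eqref{eq:ratio} and slow variation,
\begin{equation}\label{eq:inprob}
T-\Gamma_1\to0\quad\text{and}\quad g_n(Y)/g_n(J)\to1\qquad\text{in probability.}
\end{equation}

\textbf{Lower bound}: Given $\mathbf R=(J_2,J_3,\dots)$, the variable $J$ has density $v/\tail(|J_2|)$ on $\{|x|>|J_2|\}$. In particular $Y$ is continuous. Writing $I$ for mutual information, we get
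\[
I(J;\mathbf R)=\E[\Gamma_1-\log\Gamma_2]=I(\Gamma_1;\Gamma_2)<\infty .
\]
Since $\h(Y|\mathbf R)=\h(J|\mathbf R)$, data processing gives
\[
\h(Y)-\h(J)=I(Y;\mathbf R)-I(J;\mathbf R)\ge I(T;\Gamma_2)-I(\Gamma_1;\Gamma_2).
\]
By \eqref{eq:inprob}, $(T,\Gamma_2)$ converges in law to $(\Gamma_1,\Gamma_2)$. Mutual information is lower semicontinuous, so $\liminf_n(\h(Y)-\h(J))\ge0$.

\textbf{Upper bound}: The function $\tilde g_n(x)=\frac1nv(x)(1+\tail(|x|)/n)^{-2}$ is a probability density. Fix $0<\epsilon<1/2$, and put
\[
r_n=(1-2\epsilon)g_n+\epsilon\tilde g_n+\epsilon\pC,\qquad Z=\log\frac{g_n(J)}{r_n(Y)} .
\]
Gibbs' inequality gives $\h(Y)-\h(J)\le\E Z$. We bound $Z$ in three cases.
\begin{itemize}
\item If $|J|\le\delta$ and $|Y|\le\delta$, put $\rho=\max\{|Y/J|,|J/Y|\}$. Potter's bounds give
\[
\frac{g_n(J)}{\tilde g_n(Y)}=\Big|\frac YJ\Big|\frac{\xi(|J|)}{\xi(|Y|)}\,\ue^{-\Gamma_1}(1+T)^2
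\le C\Big|\frac YJ\Big|\rho\,\ue^{-\Gamma_1}(1+\Gamma_1)^2\le C\max\{1,|Y/J|\}^2 .
\]
\item If $|J|\le\delta<|Y|$, then $g_n(J)\le\Gamma_1\ue^{-\Gamma_1}/|J|\le|Y/J|/\delta$.
\item If $|J|>\delta$, then $g_n(J)\le v(J)$.
\end{itemize}
In the last two cases we use $r_n\ge\epsilon\pC$. Altogether $Z\le C_\epsilon+\Xi$, where
\[
\Xi=2\log^+|Y/J|\,\mathbf 1_{|J|\le\delta}+\log^+v(J)\,\mathbf 1_{|J|>\delta}+\log(1+Y^2).
\]
The mean of the first term tends to $0$ by \eqref{eq:ratio}. The mean of the second is at most $\frac1n\int_{|x|>\delta}v\log^+v$, and this integral is finite because $\h(g_1)$ is. The mean of the third is at most $C\,\E|Y|^\theta\le C/n$. Thus $\E\Xi\to0$.

We also have $Z\le-\log(1-2\epsilon)+\log(g_n(J)/g_n(Y))$ and $Z\le\min\{Z,C_\epsilon\}+\Xi$. By \eqref{eq:inprob} and bounded convergence, $\limsup_n\E Z\le-\log(1-2\epsilon)$. Let $\epsilon\to0$.\qed

\subsection{Proof of Theorem \ref{thm:finite}}\label{pf:finite}
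The absolutely continuous part of the law $\eta$ of $Y_n$ has mass $1-\ue^{-\lambda_c/n}$. By \eqref{eq:renyi}, the limit in the theorem is $n\sH(\eta)$, once $\sH(\eta)$ is shown to be finite. Since $\sH$ is invariant under shifts, we may take $Y_n$ to be the sum of its jumps. Concavity and subadditivity of $-x\log x$ show that, for a mixture of probability laws $\eta_k$ with weights $\pi_k$,
\begin{equation}\label{eq:mix}
0\le\sH\Big(\sum_k\pi_k\eta_k\Big)-\sum_k\pi_k\sH(\eta_k)\le\Ent(\pi).
\end{equation}

Let $\lambda=\nu(\bR)$. Write $\eta=(1-\epsilon)\eta'+\epsilon\eta''$, where $\epsilon=O(n^{-2})$ is the probability of at least two jumps, $\eta''$ is the law given that event, and $\eta'=(\delta_0+\nu/n)/(1+\lambda/n)$. Since $\nu\{0\}=0$,
\[
\sH(\eta')=\log(1+\lambda/n)+\frac{\sH(\nu/n)}{1+\lambda/n}=\frac\lambda n+\sH(\nu/n)+O\Big(\frac{\log n}{n^2}\Big).
\]

We claim that $\sH(\eta'')=O(1)$. Condition on the numbers $i$ and $k$ of jumps from the discrete and continuous parts of $\nu$, and let $U$ be the sum of these jumps. If $k=0$, then $0\le\Ent(U)\le Ci$. If $k\ge1$, then $U$ is continuous and
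\[
\h(v/\lambda_c)\le\h(U)\le-\E\log\pC(U)\le C(1+\E|U|^\theta)\le C(i+k).
\]
Given $i+k\ge2$, the mean of $i+k$ is bounded in $n$, and hence so is the entropy of the pair $(i,k)$. The claim follows from \eqref{eq:mix}.

A second application of \eqref{eq:mix} gives $n\sH(\eta)=\lambda+n\sH(\nu/n)+O(n^{-1}\log n)$, which is the stated formula.\qed

\subsection{Proof of Theorem \ref{thm:examples}}\label{pf:examples}
\textbf{Proof of item 1}: First take the impulsive Poisson noise of rate $1$ with standard Gaussian amplitudes. Then $\psi\le1$, so $W_m(\lambda)=m$ for $\lambda\ge1$. Conditioning on the number of jumps gives $\cH_{m,n}(X)/n\ge(\log m)/(\ue n)$. Suppose that the right inequality of \eqref{eq:main2} held with some $\ell'=o(\log m)$. At $n=\lceil\ell'\rceil$ it would give $(\log m)/n\le C$, a contradiction.

Next take $\sigma=0$ and $\nu=\sum_{k\ge1}\delta_{2\pi2^{-k}}$. Choose $\mu$ so that $Y_n=2\pi\sum_k2^{-k}Q_k$, where the $Q_k$ are independent Poisson variables of mean $1/n$. Let $m=2^L$, and let $\omega$ be uniform on $[0,m]$. If the first two binary digits of the fractional part of $2^{-k}\omega$ differ, then $1-\cos(2\pi2^{-k}\omega)\ge1$. For $k=1,\dots,L$, these events are independent and have probability $1/2$. Hoeffding's inequality gives
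\[
\log\frac{m}{W_m(\lambda)}\ge\frac L8\qquad\text{for }\lambda\le L/4 .
\]
Given $Q_1,\dots,Q_L$, the integer $m[Y_n]_m$ exceeds a known integer by a non-negative amount of mean at most $1+2\pi$. Therefore
\[
\cH_{m,n}(X)/n\le L\,\Ent(Q_1)+C\le L/16
\]
for all $n\ge n_0$ and $L\ge L_0$, where $n_0$ and $L_0$ are absolute.

Taking $n=n_0$ and $L\to\infty$ shows that the left inequality of \eqref{eq:main2} fails with $\ell'=o(\log m)$. Now take $K=L/17$, $N=\lfloor L/4\rfloor$ and $m_1=\dots=m_N=2^L$. Every $n\in[n_0,N]$ belongs to $\mathcal E$, so $\sum_{n\in\mathcal E}1/n\ge\log K-C$. Since $(A+\log m_N)/K$ stays bounded, the factor $\log K$ in \eqref{eq:main3} is needed.

\textbf{Proof of item 2}: Let $M_k=2^{k!}$, and take the symmetric noise with
\[
-f(\omega)=\psi(\omega)=|\omega|^\alpha+\sum_{k\ge1}M_k^\beta\big(1-\cos(\omega/M_k)\big).
\]
This is a valid exponent because $\sum_kM_k^{\beta-2}<\infty$. We have $\psi(\omega)\le C\omega^\beta$ for $\omega\ge1$, and $\psi(\pi M_k)\ge2M_k^\beta$. So the index is $\beta$. The samples have smooth bounded densities because $\psi(\omega)\ge|\omega|^\alpha$.

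Let $\lambda$ be large, let $R=\lambda^{1/\alpha}$, and let $k$ be the first index with $M_k^\beta>\lambda$. On $[0,R]$, the term $|\omega|^\alpha$ and the terms of index less than $k$ add up to at most $C\lambda$. The terms of index greater than $k$ add up to at most
\[
CR^2M_{k+1}^{\beta-2}\le CM_k^{2\beta/\alpha}M_{k+1}^{\beta-2}\le1 .
\]
The $k$th term is at most $\lambda$ at all points within distance $\rho=\lambda^{1/2}M_k^{1-\beta/2}<M_k$ of $2\pi M_k\mathbb Z$. In $[0,R]$, these points have measure at least $c\rho R/M_k$ if $M_k\le R$, and at least $\min\{R,\rho\}$ if $M_k>R$. Since $R^\beta\ge\lambda$, in both cases the measure is at least $c\lambda^{1/2}R^{1-\beta/2}$. Thus
\[
W(C\lambda)\ge c\lambda^{\frac12+\frac{2-\beta}{2\alpha}},
\]
and the upper bound in \eqref{eq:main1} gives the claim. The exponent is strictly decreasing in $\alpha$ and equals $1/\beta$ at $\alpha=\beta$.\qed

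\subsection{Proof of Lemma \ref{lem:fourier}}\label{pf:fourier}
Let $\eta$ be the restriction of the law of $Y$ to $\{q\le z\}$, and let $\rho$ be its mass. We may assume $\rho>s$. The rest of the law has mass $1-\rho$, so $|\varphi|\le1-\rho+|\widehat\eta|$. Hence $|\widehat\eta|\ge\rho-s$ on the given set of measure $w$.

If $m$ is finite, let $g$ be the convolution of $\eta$ with the uniform density on $[-\frac1{2m},\frac1{2m})$. Each cell has $\eta$-mass at most $z/m$, and a half-open interval of length $1/m$ meets at most two cells. So $g\le2z$. Also $\widehat g(\omega)=\widehat\eta(\omega)\sinc(\omega/(2m))$. If $m=\infty$, let $g$ be the density of $\eta$.

In both cases $\int g=\rho$, $g\le2z$, and $|\widehat g|^2\ge0.9|\widehat\eta|^2$ on $[0,m]$. Plancherel's theorem gives
\[
0.9\,w(\rho-s)^2\le\int_0^\infty|\widehat g|^2=\pi\int g^2\le2\pi z\rho .
\]
Since $2\pi/0.9<7$, we get $\rho^2-2s\rho\le7z\rho/w$. Divide by $\rho$.\qed

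\subsection{Proof of Lemma \ref{lem:count}}\label{pf:count}
Put $M=A+B$, $k_*=\lfloor\log N\rfloor$ and $u_k=u(\ue^k)$ for $k\in\mathbb Z$. The sum of $1/n$ over a block $[\ue^k,\ue^{k+1})$ is at most $2$. It therefore suffices to count the indices $k\in[0,k_*]$ whose block meets $\mathcal E$. For integers $a\le b$, telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{k=0}^{k_*}(u_{k+b}-u_{k+a})\le(b-a)(u_{k_*+b}-u_a).
\end{equation}
All implied constants below are absolute.

Suppose that $n$ lies in block $k$ and that $u(ns)-u(n)>K/2+s$ for some $s\ge1$. The left-hand side is at most $M+s/2$, so $s<2M$. Thus $r=\lfloor\log s\rfloor$ satisfies $0\le r\le R:=\lfloor\log(2M)\rfloor$, and
\[
u_{k+r+2}-u_k>K/2+\ue^r .
\]
For $0\le r\le R$ we have $u_{k_*+r+2}-u_0\le M+\ue^{r+2}/2\le9M$. Let $r_0=\min\{R,\lceil\log K\rceil\}$. Every block with $r\le r_0$ satisfies $u_{k+r_0+2}-u_k>K/2$. By \eqref{eq:telescope}, there are at most $18M(r_0+2)/K$ such blocks. For each $r$ with $r_0<r\le R$, there are at most $9M(r+2)\ue^{-r}$ blocks, and such $r$ exceed $\log K$. The total is $O(M(\log K)/K)$.

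Suppose now that $n$ lies in block $k$ and satisfies the second condition. With $r(s)=\lceil\log(3/s)\rceil$, we have $\int_0^1(u_{k+1}-u_{k-r(s)})\ud s>K/2$. By \eqref{eq:telescope}, the sum of these integrals over $0\le k\le k_*$ is at most
\[
\int_0^1(r(s)+1)\big(B+2+A(1+r(s))\big)\ud s=O(M).
\]
So there are $O(M/K)$ such blocks.\qed

\subsection{Proof of Lemma \ref{lem:cont}}\label{pf:cont}
A common dilation does not change $\h(g_n)-\h(g_n')$, so we may take $w_n=1$. The set $\{g_n>\epsilon\}$ has measure at most $1/\epsilon$. Hence
\[
\|g_n-g_n'\|_1=2\int(g_n-g_n')^+\le2C\epsilon^c+2\epsilon^{-1/2}\|g_n-g_n'\|_2 ,
\]
and $\|g_n-g_n'\|_1\to0$. For $R>0$, the function $\Phi_R(x)=x\min\{R,\log(1/x)\}$ is Lipschitz on $[0,C]$. Therefore $\int\Phi_R(g_n)-\int\Phi_R(g_n')\to0$. For each $g\in\{g_n,g_n'\}$,
\[
0\le\h(g)-\int\Phi_R(g)=\int_R^\infty\Big(\int_{\{g<\ue^{-y}\}}g\Big)\ud y\le\frac Cc\,\ue^{-cR}.
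\]
Let $n\to\infty$ and then $R\to\infty$.\qed

\section{Conclusion}
The quantization entropy of a white L\'evy noise is governed by the measure of the sublevel sets of $-\mathrm{Re}\,f$. This yields two-sided bounds for every noise at every pair of resolutions, and the exact growth exponent of the differential entropy. For doubling noises it also gives the exact condition on $m(n)$.

Two questions remain open. The error in Theorem~\ref{thm:main} is additive, so the theorem does not give the rate at which the entropy per sample vanishes under very coarse amplitude quantization. Also, the factor $\log m$ in \eqref{eq:main2} matters when $m\to\infty$ with $n$ fixed, so our results do not in general determine $\kappa(n)$ for noises with singular continuous samples.

\end{document}
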